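\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym,amsthm}
\newcommand{\F}{\mathbf F_q}
\newcommand{\K}{\overline{K}_c}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem*{cor}{Corollary}
\begin{document}
\title{Difference Operators and Smoothness\\ over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kochubei characterized smooth $\F$-linear functions on $\F[[x]]$, defined by means of the Carlitz difference operator, through their Fourier-Carlitz coefficients, and gave an exact formula for the norm. We extend his theorem to all continuous functions and all real orders of smoothness. We find the precise range in which the norm formula remains exact, and the best constants outside this range. We then determine all difference operators, and all moduli of smoothness, for which such a characterization holds. The answer is given by the zeros of finitely many power series attached to the operator.
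\end{abstract}

\section{INTRODUCTION}

Let $K=\F((x))$, $q=p^\gamma$, be a local field of characteristic $p$, with $|x|=q^{-1}$. Let $O$ be its ring of integers and $\K$ the completion of an algebraic closure of $K$. By the work of Carlitz \cite{Ca} and Wagner \cite{Wa}, every continuous function $u:O\to\K$ has an expansion $u=\sum c_nh_n$ in the Carlitz polynomials, which takes the place of the $p$-adic Mahler expansion.

If $u$ is $\F$-linear, only the coefficients $c_{q^n}$ occur. Kochubei \cite[Theorem 2]{Ko} measured the smoothness of such functions by the Carlitz operator
$$
\Delta^{(k)}=(T-x)(T-x^q)\cdots(T-x^{q^{k-1}}),\qquad Tu(t)=u(xt).
$$
He proved that $\mathfrak D^ku=t^{-q^k}\Delta^{(k)}u$ extends continuously to $O$ exactly when $q^{nq^k}|c_{q^n}|\to0$, and that then
\begin{equation}\label{koch}
\sup|\mathfrak D^ku|=\sup_{n\ge k}q^{(n-k)q^k}|c_{q^n}|.
\end{equation}

For non-linear functions the closest result is due to Yang \cite{Y2}: $n^m|c_n|\to0$ if and only if $u$ is of class $C^m$ in the sense of \cite{Sc}, that is, its divided difference of order $m$ extends to a continuous function of $m+1$ independent nodes. Bhargava \cite{Bh} constructed polynomial bases for the $C^m$-functions on any compact subset of a local field. Locally analytic functions were described by Amice \cite{Am} and Yang \cite{Y1}; for real orders in characteristic zero see \cite{Co,Na}. These works rest on divided differences with arbitrary nodes or on Taylor expansions. Kochubei's condition involves the dilates of a single difference operator, and in characteristic $p$ this may carry much less information. For instance, the ordinary second difference annihilates all additive functions, however irregular.

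In Section 3 we show that a natural extension of $\Delta^{(k)}$ nevertheless controls every continuous function, for every real order $0<r\le q^k$. The analogue of \eqref{koch} is an equality for all $u$ if and only if $r\le k+1$. Thus each real order has an exact norm formula, once $k$ is large enough. For $r>k+1$ the two sides agree up to the factor $q^{r-k-1}$, which is attained in both directions (Theorem 1). As a consequence, the operators $\mathfrak D^k$ also describe the Gevrey classes, which lie between the smooth and the analytic functions of \cite{Ko}.

In Sections 4 and 5 we consider an arbitrary operator $\sum\alpha_iu(a+b_it)$ and, more generally, $\int u(a+yt)\,d\mu(y)$ for a measure $\mu$. We give a necessary and sufficient condition on the operator and on the modulus of smoothness for the correspondence with the coefficients to hold (Theorem 2). We also determine the operators which can serve as a derivative of order $m$ (Theorem 3). The conditions on the operator involve only its order and its action on additive functions. It follows that in Yang's theorem a single suitably chosen pattern of nodes is enough (Section 6).

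The corresponding question for real variables goes back to Shapiro \cite{Sh} and Boman \cite{Bo}. Their Fourier-analytic methods are not available here, since $O$ has neither a Haar measure nor a non-trivial character with values in $\K$. We borrow two ideas from the theory of linear functional equations in characteristic zero: the reduction to iterated differences \cite{Sz}, and the use of field homomorphisms and derivations as test solutions \cite{KL}. The telescoping arguments are the classical ones of Bernstein and Marchaud.

\section{PRELIMINARIES}

\subsection{{\it Carlitz Polynomials} {\rm \cite{Ca,Go,Ko,Wa}}}

We write $\|\cdot\|$ for the supremum norm, $\dist$ for the corresponding distance in $C(O,\K)$, and $|t|=q^{-\ord t}$. Let $\Lambda_i=\{b\in\F[x]:\deg b<i\}$, $[i]=x^{q^i}-x$, $D_i=[i]D_{i-1}^q$, $L_i=[i]L_{i-1}$, $D_0=L_0=1$, and
\begin{equation}\label{fi}
f_i(t)=\frac1{D_i}\prod_{b\in\Lambda_i}(t-b)=\sum_{j=0}^i\frac{(-1)^{i-j}}{D_jL_{i-j}^{q^j}}\,t^{q^j}.
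\end{equation}
One has $f_i(x^i)=1$, $f_i^q-f_i=[i+1]f_{i+1}$, and $\Delta^{(k)}f_i=f_{i-k}^{q^k}$ (zero if $i<k$). For $n=\sum\alpha_iq^i$, $0\le\alpha_i<q$, put $h_n=\prod f_i^{\alpha_i}$ and $\Gamma_n=\prod D_i^{\alpha_i}$. Then
\begin{equation}\label{add}
\ord\Gamma_n=\sum_{i\ge1}\lfloor n/q^i\rfloor,\qquad
h_n(a+t)=\sum_{j=0}^n\binom njh_j(a)h_{n-j}(t).
\end{equation}
The $h_n$ form an orthonormal basis of $C(O,\K)$, and $\deg h_n=n$. The coefficients of a function in this basis are denoted by $c_n$, and $\lambda(n)=\lfloor\log_qn\rfloor$.

Let $\mathcal P_m$ be the space of polynomials of degree $<m$. Let $\mathcal S_{m,l}$ consist of the functions which coincide with such a polynomial on each coset of $x^lO$. We set
$$
E_m(u,l)=\dist(u,\mathcal P_{mq^l})=\sup_{n\ge mq^l}|c_n|,\qquad
\Omega_m(u,l)=\dist(u,\mathcal S_{m,l}).
$$
Both distances are attained, by truncating Carlitz expansions on $O$ or on the rescaled cosets.

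A {\it majorant} is a non-increasing sequence $\omega=(\omega_l)_{l\ge0}$ of positive numbers tending to zero. We call it {\it $r$-admissible} if
$$
\omega_j\le Cq^{r(l-j)}\omega_l\quad\mbox{for all }j\le l.
$$
Here and below $C$ denotes constants which do not depend on the functions or on the levels $j,l,H$. We put
$$
\|u\|_\omega=\max\Big\{\|u\|,\ \sup_{n\ge1}|c_n|/\omega_{\lambda(n)}\Big\}.
$$
For $\omega_l=q^{-rl}$ this norm defines the space $\mathcal L_r=\{u:|c_n|=O(n^{-r})\}$. It is invariant under translations, because the numbers $E_1(u,l)$ are.

\subsection{{\it Locally Analytic Functions} {\rm \cite{Am,Y1}}}

Let $\mathcal A_H$ be the space of functions $u$ such that each $u(a+x^Ht)$, $a\in O$, is a power series in $t$ with coefficients tending to zero. The norm $\|u\|_{[H]}$ is the largest absolute value of these coefficients. Part (i) of the next lemma is the theorem of Amice and Yang. We recall its proof because it also gives (ii).

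\begin{lem}\label{amice}
{\rm (i)} The polynomials $g_n=\Gamma_{\lfloor n/q^H\rfloor}h_n$ form an orthonormal basis of $\mathcal A_H$.

{\rm (ii)} If $u$ belongs to one of the spaces $\mathcal P_{mq^H}$, $\mathcal S_{m,H}$, then the other contains a function $u^*$ with $\|u-u^*\|_{[H]}\le q^{-1}|\Gamma_{m-1}|^{-1}\|u\|$.
\end{lem}

{\it Proof}. By \eqref{fi}, the coefficient of $t^{q^j}$ in $f_i(x^Ht)$ has order $o_j$, where
\begin{equation}\label{ord}
o_j=(H-i+j)q^j-\ord D_j,\quad o_{j+1}-o_j=(H-i+j+1)(q^{j+1}-q^j).
\end{equation}
Hence $f_i(a+x^Ht)\equiv f_i(a)$ modulo $xO[t]$ if $i<H$. If $i\ge H$, then $D_{i-H}f_i(a+x^Ht)\in O[t]$, and its reduction modulo $x$ has degree $q^{i-H}$, with a leading coefficient independent of $a$.

Let $n=n_0+n_1q^H$, $0\le n_0<q^H$. The reduction of $g_n(a+x^Ht)$ is therefore the product of $\overline{h_{n_0}(a)}$ and a polynomial of degree $n_1$ whose leading coefficient does not depend on $a$. By orthonormality, the $\overline{h_{n_0}}$ form a basis of the functions $O/x^HO\to\F$. Thus, for every $m$, the reductions of the $g_n$, $n<mq^H$, form a basis of the space spanned by the reductions of
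$$
\mathbf 1_{a+x^HO}(t)\big((t-a)/x^H\big)^i,\qquad a\in\Lambda_H,\ i<m.
$$
The latter functions, taken for all $i$, form an orthonormal basis of $\mathcal A_H$. So each member of one system is congruent modulo $x$ to an $O$-linear combination of members of the other, with the same bound $m$. This gives (i) by successive approximation. It also gives $u^*$ with $\|u-u^*\|_{[H]}\le q^{-1}\|u\|_{[H]}$.

Finally, $\|u\|_{[H]}\le|\Gamma_{m-1}|^{-1}\|u\|$. For $u\in\mathcal P_{mq^H}$ this follows from (i). For $u\in\mathcal S_{m,H}$ it follows from the case $H=0$ of (i), applied on each coset. $\quad\Box$

\subsection{{\it Difference Operators and Their Symbols}}

By a {\it measure} we mean a non-zero continuous linear functional $\mu$ on $C(O,\K)$ which maps $C(O,K)$ into a finite-dimensional $K$-subspace of $\K$. This covers all finite sums $\sum\alpha_i\delta_{b_i}$ with $\alpha_i\in\K$, $b_i\in O$, and all bounded measures with values in a finite extension of $K$. The restriction ensures that the non-zero numbers $|\mu(u)|$, $u\in C(O,K)$, have no limit point in $(0,\infty)$. We do not treat more general functionals.

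We always assume that $\mu(1)=0$. The {\it order} of $\mu$ is the least $m$ with $\mu(y^m)\ne0$. For $a,t\in O$ put
$$
\Delta_\mu u(a,t)=\int_Ou(a+yt)\,d\mu(y),\qquad
W_\mu(u,l)=\sup_{a\in O,\ t\in x^lO}|\Delta_\mu u(a,t)|.
$$
Since $\mu$ annihilates $\mathcal P_m$,
\begin{equation}\label{triv}
W_\mu(u,l)\le\|\mu\|\,\Omega_m(u,l).
\end{equation}

Write $t=\sum\zeta_n(t)x^n$, $\zeta_n(t)\in\F$, and $\xi_{e,n}=\zeta_n^{p^e}$, $0\le e<\gamma$. A continuous additive function has a unique expansion $w=\sum w_{e,n}\xi_{e,n}$ with $w_{e,n}\to0$, and
$$
\max_{\zeta\in\F}|w(\zeta x^n)|=\max_e|w_{e,n}|.
$$
For $z\in\K$, $|z|<1$, the function $\varphi_{e,z}=\sum_nz^n\xi_{e,n}$ is a ring homomorphism $O\to\K$. The {\it symbols} of $\mu$ are the series
$$
\widehat\mu_e(z)=\mu(\varphi_{e,z})=\sum_{n\ge0}\mu(\xi_{e,n})z^n,\qquad 0\le e<\gamma.
$$
We have
\begin{equation}\label{conv}
\xi_{e,n}(yt)=\sum_{i=0}^n\xi_{e,i}(y)\xi_{e,n-i}(t).
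\end{equation}
Hence for additive $w$ the function $\Delta_\mu w(a,t)$ is independent of $a$ and additive in $t$. Its coefficient sequences are $\widehat\mu_e(T)w_e$, where $w_e=(w_{e,n})_n$ and $T$ acts as the shift, $(Tw_e)_n=w_{e,n+1}$.

If $z=x^{p^eq^j}$, then $\varphi_{e,z}(t)=t^{p^eq^j}$. Therefore $\widehat\mu_e$ is divisible by
$$
R_e(z)=\prod_{j\ge0,\ p^eq^j<m}\big(z-x^{p^eq^j}\big).
$$
The zeros of the quotients $\widehat\mu_e/R_e$ in the disk $|z|<1$ will be called the {\it extra zeros} of $\mu$. Let $\rho(\mu)$ be the supremum of their absolute values. It is taken to be $0$ if there are none, and it equals $1$ if some symbol vanishes identically.

\section{THE CARLITZ OPERATOR}

Let $\mu_k(u)$ be the error at the point $x^k$ of the Lagrange interpolation of $u$ with nodes in $\Lambda_k$. We write $\Delta^{(k)}$ for $\Delta_{\mu_k}$. Since $f_k(x^k)=1$ and $f_k'=(-1)^k/L_k$, the measure $\mu_k$ has order $q^k$, and
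\begin{equation}\label{delta}
\Delta^{(k)}u(a,t)=u(a+x^kt)-(-1)^kL_k\sum_{b\in\Lambda_k}\frac{u(a+bt)}{x^k-b}.
\end{equation}
Its symbols are monic polynomials of degree $k$ divisible by $R_e$, so they are
\begin{equation}\label{symb}
\Pi_{k,e}(z)=\prod_{j<k}\big(z-x^{p^eq^j}\big).
\end{equation}
Thus $\rho(\mu_k)=0$. Taking $e=0$, we see that on $\F$-linear functions \eqref{delta} is the operator of the Introduction. We keep the notation $\mathfrak D^ku=t^{-q^k}\Delta^{(k)}u$.

\begin{lem}\label{whit}
For any $u\in C(O,\K)$ we have $W_{\mu_k}(u,l)=\Omega_{q^k}(u,l)$.
\end{lem}

{\it Proof}. Rescaling the cosets, we may assume $l=0$. The number $|L_k/(x^k-b)|$ equals $1$ for $b=0$ and is at most $q^{-1}$ for the other $b\in\Lambda_k$. So $\|\mu_k\|=1$, and \eqref{triv} gives one inequality. For the other, subtract the interpolation polynomial, so that $u=0$ on $\Lambda_k$. For $a\in\Lambda_k$, formula \eqref{delta} yields
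$$
|u(a+x^kt)|\le\max\{\|\Delta^{(k)}u\|,\ q^{-1}\|u\|\}.
$$
The points $a+x^kt$ fill $O$, whence $\|u\|\le\|\Delta^{(k)}u\|$. $\quad\Box$

\begin{lem}\label{jb}
Let $q^\kappa$ be the largest power of $q$ dividing $m$. Then
\begin{equation}\label{two}
\Omega_m(u,l)\le\max\Big\{E_m(u,l),\ q^{-\kappa-1}\max_{0\le j<l}q^{-m(l-j-1)}E_m(u,j)\Big\},
\end{equation}
and the same inequality holds with $E_m$ and $\Omega_m$ interchanged.
\end{lem}

{\it Proof}. For $w\in\mathcal A_H$ and $l\ge H$ we claim that
$$
\max\{E_m(w,l),\Omega_m(w,l)\}\le|\Gamma_m|q^{-m(l-H)}\|w\|_{[H]}.
$$
For $E_m$ this follows from Lemma \ref{amice}(i) and the relation $|\Gamma_{qn}|=q^{-n}|\Gamma_n|$. For $\Omega_m$, delete from the series $w(a+x^lt)$ the terms of degree $<m$. The remaining coefficients are bounded by $q^{-m(l-H)}\|w\|_{[H]}$. By the case $H=0$ of Lemma \ref{amice}(i), the distance from the remainder to $\mathcal P_m$ is at most $|\Gamma_m|$ times this bound.

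Apply the claim to $w=u-u^*$ from Lemma \ref{amice}(ii). As $|\Gamma_m/\Gamma_{m-1}|=q^{-\kappa}$, we get
\begin{equation}\label{one}
\Omega_m(u,l)\le q^{-\kappa-1-m(l-H)}\|u\|,\qquad u\in\mathcal P_{mq^H},\ l\ge H,
\end{equation}
and the same bound for $E_m(u,l)$ if $u\in\mathcal S_{m,H}$.

For a general $u$ take best approximations $u_j\in\mathcal P_{mq^j}$ and write
$$
u=u_0+\sum_{j<l}(u_{j+1}-u_j)+(u-u_l).
$$
Here $u_0\in\mathcal P_m=\mathcal S_{m,0}$ and $\|u_{j+1}-u_j\|\le E_m(u,j)$, so \eqref{one} implies \eqref{two}. Best approximations from $\mathcal S_{m,j}$ give the second inequality in the same way. $\quad\Box$

\medskip
If $q^k\ge m$, then $E_1(u,l+k)\le E_m(u,l)\le E_1(u,l)$. Lemma \ref{jb} therefore shows that for every $m$-admissible majorant
\begin{equation}\label{eqv}
C^{-1}\|u\|_\omega\le\max\Big\{\|u\|,\ \sup_l\Omega_m(u,l)/\omega_l\Big\}\le C\|u\|_\omega.
\end{equation}
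For the Carlitz operator the constants can be found exactly.

\begin{teo}\label{sharp}
Let $0<r\le q^k$, and let $\omega$ be a majorant such that $q^{rl}\omega_l$ is non-decreasing. For $u=\sum c_nh_n\in C(O,\K)$ define the (possibly infinite) quantities
$$
A(u)=\sup_{n\ge q^k}\frac{|c_n|}{\omega_{\lambda(n)-k}},\qquad
B(u)=\sup_{a,t\in O,\ t\ne0}\frac{|\Delta^{(k)}u(a,t)|}{\omega_{\ord t}}.
$$

{\rm (i)} If $r\le k+1$, or if $u$ is $\F$-linear, then $A(u)=B(u)$.

{\rm (ii)} If $r>k+1$, then
$$
q^{-(r-k-1)}A(u)\le B(u)\le q^{r-k-1}A(u).
$$
For $\omega_l=q^{-rl}$ each of these inequalities becomes an equality for some $u$ with $0<A(u)<\infty$.
\end{teo}

{\it Proof}. Let $m=q^k$. By the monotonicity of $\omega$ and Lemma \ref{whit},
$$
A(u)=\sup_lE_m(u,l)/\omega_l,\qquad B(u)=\sup_l\Omega_m(u,l)/\omega_l.
$$
For $j<l$ we have $q^{-m(l-j-1)}\omega_j\le q^r\omega_l$. By Lemma \ref{jb}, each of $A(u)$, $B(u)$ is at most $\max\{1,q^{r-k-1}\}$ times the other.

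If $u$ is $\F$-linear, then $\Delta^{(k)}u=w^m$ with $w=\sum_nc_{q^{n+k}}^{1/m}f_n$. The equality already proved, applied to $w$ with $k=0$, the majorant $\omega^{1/m}$ and the exponent $r/m\le1$, gives $A(u)=B(u)$.

Now let $r>k+1$ and $\omega_l=q^{-rl}$. Consider
$$
P(t)=\frac{L_{k+1}f_{k+1}(t)}{t-1}=\prod_{i=0}^k\big(f_i(t-1)^{q-1}-1\big).
$$
Then $P\in\mathcal P_{mq}$ and $\|P\|\le1$, so $A(P)\le1$. Since $P$ vanishes on $x\Lambda_k$,
$$
|\Delta^{(k)}P(0,x)|=|P(x^{k+1})|=q^{-k-1}.
$$
Hence $B(P)\ge q^{r-k-1}$, and the upper bound is attained. Together with \eqref{one}, this also shows that $\Omega_m(P,1)=q^{-k-1}$.

Choose $S\in\mathcal S_{m,1}$ with $\|P-S\|=q^{-k-1}$. Then $B(S)\le\|S\|\le1$. If some $P^*\in\mathcal P_{mq}$ satisfied $\|S-P^*\|<q^{-k-1}$, then \eqref{one} would give
$$
\Omega_m(P,1)\le\max\{\|P^*-S\|,\ q^{-k-1}\|P-P^*\|\}<q^{-k-1},
$$
which is false. Thus $A(S)\ge q^rE_m(S,1)\ge q^{r-k-1}$, and the lower bound is attained too. $\quad\Box$

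\medskip
With $r=q^k$ and $\omega_l=q^{-rl}$ we recover \eqref{koch}, and we see that it extends as an equality to all continuous functions only if $q^k\le2$. In all cases the constants are at most $q^{q^k}$, which allows us to treat infinite smoothness.

\begin{cor}
Let $0<\alpha\le1$ and $u\in C(O,\K)$. Then $|c_n|=O(\exp(-cn^\alpha))$ for some $c>0$ if and only if
$$
\sup_{k\ge0}\,q^{-k(1/\alpha-1)}\|\mathfrak D^ku\|^{1/q^k}<\infty.
$$
In particular, $u$ is locally analytic if and only if the sequence $\|\mathfrak D^ku\|^{1/q^k}$ is bounded.
\end{cor}

{\it Proof}. For $m=q^k$, Theorem \ref{sharp} shows that $\|\mathfrak D^ku\|^{1/m}$ and $\sup_{n\ge m}(n/m)|c_n|^{1/m}$ agree up to a factor $q^2$. So the condition says that for some $M\ge1$
$$
|c_n|\le(Mm^{1/\alpha}/n)^m\quad\mbox{whenever }m=q^k\le n.
$$
This implies the required decay: for large $n$, take the greatest $m=q^k\le(n/2M)^\alpha$. The converse follows from $\sup_nn\exp(-cn^\alpha/m)=O(m^{1/\alpha})$. By Lemma \ref{amice}(i), local analyticity is the case $\alpha=1$. $\quad\Box$

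\section{THE HOMOGENEOUS EQUATION}

Let $\mu$ be a measure of order $m$. In this section we study the space
$$
V=\{u\in C(O,\K):\Delta_\mu u=0\},
$$
beginning with additive functions.

\begin{lem}\label{lin}
Suppose that no symbol of $\mu$ vanishes identically. Then $\mu$ has finitely many extra zeros, and the following holds for continuous additive functions $w$.

{\rm (i)} There is $d_0$, independent of $w$, such that
$$
\|w\|\le C\max\Big\{\|\Delta_\mu w\|,\ \max_{b\in\Lambda_{d_0}}|w(b)|\Big\}.
$$

{\rm (ii)} If $r>0$, $\rho(\mu)\le q^{-r}$ and $|\Delta_\mu w(0,t)|=O(|t|^r)$, then $w\in\mathcal L_r$.
\end{lem}

{\it Proof}. The supremum of the absolute values of the coefficients of $\widehat\mu_e$ is attained. By the Weierstrass preparation theorem, $\widehat\mu_e=U_eQ_e$, where $Q_e$ is a monic polynomial with all its roots in $|z|<1$, and the series $U_e$, $U_e^{-1}$ have bounded coefficients. So the zeros are finite in number, and
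\begin{equation}\label{rec}
|(Q_e(T)w_e)_n|\le CW_\mu(w,n).
\end{equation}
As $Q_e$ is monic with coefficients of absolute value $\le1$, induction on $n$ gives (i) with $d_0=\max_e\deg Q_e$.

For (ii), note that if $|z|\le q^{-r}$, then $|b_{n+1}-zb_n|=O(q^{-rn})$ implies $|b_n|=O(q^{-rn})$, by the ultrametric inequality. Removing the extra zeros from \eqref{rec} one at a time, we obtain $|(R_e(T)w_e)_n|=O(q^{-rn})$. Take $q^k\ge\max\{m,r\}$. Since $R_e$ divides $\Pi_{k,e}$, we have $|\Delta^{(k)}w(a,t)|=O(|t|^r)$, and Theorem \ref{sharp} applies. $\quad\Box$

\medskip
To pass to arbitrary functions, put $\nabla_tu(a)=u(a+t)-u(a)$ and
$$
M_j(u)=\max_{t_1,\ldots,t_j\in O}\|\nabla_{t_1}\cdots\nabla_{t_j}u\|,\qquad M_0(u)=\|u\|.
$$
We have
\begin{equation}\label{nab}
\nabla_{t+t'}=\nabla_t+\nabla_{t'}+\nabla_t\nabla_{t'},\qquad\nabla_t^p=0.
\end{equation}
The sequence $M_j(u)$ is non-increasing. If $u$ is constant on the cosets of $x^lO$, it vanishes for $j>(p-1)q^l$, because $p$ of the $t_i$ are then congruent modulo $x^l$. By approximation, $M_j(u)\to0$ for every continuous $u$.

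\begin{lem}\label{fre}
There is $N$, depending only on $\mu$, such that
$$
\|\mu\|\,M_N(u)\le\|\Delta_\mu u\|,\qquad u\in C(O,\K).
$$
\end{lem}

{\it Proof}. Characteristic functions of cosets are $\F$-linear combinations of monomials in the digits $\zeta_n$. So $\|\mu\|$ is the supremum of $|\mu|$ on these monomials. It is attained, and we may assume $\|\mu\|=1$. Then $\mu$ induces a functional $\overline\mu$ on the locally constant functions with values in the residue field of $\K$.

Each $\zeta_n$ is a power of $\xi_{e,n}$. Hence for every $e$ there are $d=d_e\ge1$ and a $d$-tuple $\nu=\nu^{(e)}$ of non-negative integers such that
$$
\sigma_e(\nu):=\overline\mu(\xi_{e,\nu_1}\cdots\xi_{e,\nu_d})\ne0.
$$
Having fixed $d_e$, take the lexicographically least such $\nu$. We put
$$
N=\gamma\max_e\big(d_e+p\max_i\nu^{(e)}_i\big).
$$

Suppose that the lemma fails for $u$. We may assume $M_N(u)=1>\|\Delta_\mu u\|$. Let $j\ge N$ be the last index with $M_j(u)=1$, and let $F(t_1,\ldots,t_j)$ be the residue class of $\nabla_{t_1}\cdots\nabla_{t_j}u(a)$. Since $M_{j+1}(u)<1$, this class does not depend on $a$. The function $F$ is non-zero, symmetric and locally constant. By \eqref{nab}, it is additive in each variable and vanishes if $p$ of the variables coincide. Hence it is a finite sum
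$$
F=\sum F_{\iota_1\ldots\iota_j}\xi_{\iota_1}(t_1)\cdots\xi_{\iota_j}(t_j)
$$
with unique symmetric coefficients, each $\iota_i$ being a pair $(e,n)$.

Put $t_1=\cdots=t_p=t$ in this sum. The terms with $\iota_1,\ldots,\iota_p$ not all equal cancel, since cyclic permutations divide them into groups of $p$ equal terms. The functions $\xi_\iota^p$ are a rearrangement of the $\xi_\iota$, so they are linearly independent. It follows that a coefficient with $p$ equal indices is zero.

Take a non-zero coefficient. Some value $e$ occurs in $j'\ge j/\gamma$ of its indices, say in the first $j'$. Keep the other indices fixed, and let $\beta(n_1,\ldots,n_{j'})$ be the coefficient whose first indices are $(e,n_1),\ldots,(e,n_{j'})$. Let $n$ be the lexicographically greatest tuple with $\beta(n)\ne0$. By symmetry $n_1\ge\cdots\ge n_{j'}$, and no value is repeated $p$ times. With $d=d_e$ and $\nu=\nu^{(e)}$, the choice of $N$ gives $n_i\ge\nu_i$ for all $i\le d$.

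For any continuous $g$,
$$
\int_O\nabla_{yt_1}\cdots\nabla_{yt_d}g(a)\,d\mu(y)=\sum_{I\subset\{1,\ldots,d\}}(-1)^{d-|I|}\Delta_\mu g\Big(a,\sum_{i\in I}t_i\Big).
$$
Take $g=\nabla_{t_{d+1}}\cdots\nabla_{t_j}u$. As $\|\Delta_\mu g\|<1$, we obtain
$$
\int_OF(yt_1,\ldots,yt_d,t_{d+1},\ldots,t_j)\,d\overline\mu(y)=0.
$$
Expand the left-hand side by \eqref{conv}. Consider the coefficient whose first $d$ indices are $(e,n_i-\nu_i)$ and whose other indices are those of $\beta(n)$. It equals
$$
\sum_{\nu'}\sigma_e(\nu')\,\beta(n_1-\nu_1+\nu_1',\ldots,n_d-\nu_d+\nu_d',n_{d+1},\ldots,n_{j'}).
$$
The first factor vanishes if $\nu'$ precedes $\nu$ lexicographically, and the second if $\nu'$ follows $\nu$. The sum is thus $\sigma_e(\nu)\beta(n)\ne0$, a contradiction. $\quad\Box$

\begin{lem}\label{stab}
If $\rho(\mu)<1$, then $\dim V<\infty$ and $\dist(u,V)\le C\|\Delta_\mu u\|$ for all $u\in C(O,\K)$.
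\end{lem}

{\it Proof}. Take $d_0$ from Lemma \ref{lin}, and suppose first that $u=0$ on $\Lambda_{d_0}$. Let $1\le j<N$ and $\eta=\max\{\|\Delta_\mu u\|,M_{j+1}(u)\}$. We show that $M_j(u)\le C\eta$.

Let $G(t_1,\ldots,t_j)=\nabla_{t_1}\cdots\nabla_{t_j}u(0)$, and let $g(t)$ be obtained from $G$ by fixing all the variables but one. Then
$$
g(0)=0,\qquad|g(t+t')-g(t)-g(t')|\le\eta,\qquad|\Delta_\mu g(0,t)|\le\eta.
$$
Let $w$ be the continuous additive function which agrees with $g$ at the points $\zeta x^n$, where $\zeta$ runs through a basis of $\F$ over $\mathbf F_p$. It exists because $g(\zeta x^n)\to0$. By the ultrametric inequality and continuity, $\|g-w\|\le\eta$, so $\|\Delta_\mu w\|\le C\eta$. Lemma \ref{lin}(i) now gives
$$
\|g\|\le C\max\Big\{\eta,\ \max_{b\in\Lambda_{d_0}}|g(b)|\Big\}.
$$
Apply this to each variable in turn. Since $\Lambda_{d_0}$ is a group, $G$ vanishes on $\Lambda_{d_0}^j$, and we get $\|G\|\le C\eta$. Replacing the point $0$ by $a$ changes $G$ by at most $M_{j+1}(u)$. Hence $M_j(u)\le C\eta$.

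Starting from Lemma \ref{fre} and descending in $j$, we find $\|u\|\le M_1(u)\le C\|\Delta_\mu u\|$. Thus the bounded operator $\Delta_\mu:C(O,\K)\to C(O^2,\K)$ is bounded below on a closed subspace of finite codimension. Its kernel is therefore finite-dimensional and its range is closed. The open mapping theorem gives the estimate. $\quad\Box$

\begin{lem}\label{reg}
If $0<r\le m+1$ and $\rho(\mu)\le q^{-r}$, then $V\subset\mathcal L_r$.
\end{lem}

{\it Proof}. Suppose that $V'=V\cap\mathcal L_r\ne V$. The $\nabla_t$ are commuting nilpotent operators on the finite-dimensional space $V/V'$. So there is $v=\sum c_nh_n\in V\setminus V'$ with $\nabla_tv\in V'$ for all $t$. All norms on $V'$ are equivalent, so the functions $\nabla_tv$ are bounded in $\mathcal L_r$. By \eqref{add}, the $j$-th coefficient of $\nabla_tv$ is $\sum_{n>j}\binom njc_nh_{n-j}(t)$. Orthonormality gives
$$
\Big|\binom njc_n\Big|=O(j^{-r})\quad\mbox{uniformly in }n>j\ge1.
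$$
Suppose that $n>1$ is not a power of $p$, and let $p^i$ be the largest power of $p$ dividing $n$. For $j=n-p^i$ we have $j\ge n/2$ and $\binom nj\not\equiv0\pmod p$. Hence $v=w+g$, where $g\in\mathcal L_r$ and $w=\sum_{i\ge0}c_{p^i}h_{p^i}$ is additive.

Next, for some $\beta\in\K$,
\begin{equation}\label{tay}
|\Delta_\mu g(0,t)-\beta t^m|=O(|t|^r).
\end{equation}
If $r\le m$, this holds with $\beta=0$ by \eqref{triv} and \eqref{eqv}. If $r>m$, then $\Omega_{m+1}(g,l)=O(q^{-rl})$ by \eqref{eqv}. So there are $\beta_l$ with $|\Delta_\mu g(0,t)-\beta_lt^m|=O(q^{-rl})$ on $x^lO$. Taking $t=x^{l+1}$, we get $|\beta_{l+1}-\beta_l|=O(q^{-(r-m)l})$, and \eqref{tay} holds with $\beta=\lim\beta_l$.

We have $\Delta_\mu g=-\Delta_\mu w$. If $\beta\ne0$, then $r>m$, and $\beta t^m=-\lim_lx^{-ml}\Delta_\mu w(0,x^lt)$ is additive. In either case Lemma \ref{lin}(ii) applies to $w+\beta t^m/\mu(y^m)$. Thus $w\in\mathcal L_r$, and $v\in V'$, a contradiction. $\quad\Box$

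\medskip
In the opposite direction, an extra zero produces a solution of limited smoothness.

\begin{lem}\label{wit}
Let $z$ be an extra zero with $|z|\ge q^{-m}$, and let $q^k>m$. Then there are $v\in V$ and $\beta\ne0$ such that $\Delta^{(k)}v(0,x^l)=\beta z^l$ for all $l\ge0$.
\end{lem}

{\it Proof}. Let $z$ be a zero of $\widehat\mu_e/R_e$. If $\Pi_{k,e}(z)\ne0$, take $v=\varphi_{e,z}$. Otherwise $z=x^{p^eq^j}$ with $p^eq^j\le m$. Equality is impossible, since it would give $\widehat\mu_e(z)=\mu(y^m)\ne0$. Hence $R_e(z)=0$, and $z$ is a multiple zero of $\widehat\mu_e$. Take $v=\sum_nnz^{n-1}\xi_{e,n}$. For any series $\Phi$ with bounded coefficients,
$$
(\Phi(T)v_e)_n=\Phi(z)nz^{n-1}+\Phi'(z)z^n.
$$
So $v\in V$, and the assertion holds with $\beta=\Pi_{k,e}'(z)$, which is non-zero by \eqref{symb}. $\quad\Box$

\section{SMOOTH FUNCTIONS}

We define the {\it critical exponent} $s=s(\mu)\in[0,m]$ of a measure of order $m$ by
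$$
q^{-s}=\max\{q^{-m},\rho(\mu)\}.
$$

\begin{teo}\label{class}
For a measure $\mu$ and a majorant $\omega$ the following are equivalent.

{\rm (i)} For every $u=\sum c_nh_n\in C(O,\K)$,
$$
W_\mu(u,l)=O(\omega_l)\quad\Longleftrightarrow\quad|c_n|=O(\omega_{\lambda(n)}).
$$

{\rm (ii)} The majorant $\omega$ is $s(\mu)$-admissible.

In particular, for $r>0$ the uniform estimate $|\Delta_\mu u(a,t)|=O(|t|^r)$ characterizes $\mathcal L_r$ if and only if $r\le s(\mu)$.
\end{teo}

{\it Proof}. Put $\|u\|_{\mu,\omega}=\max\{\|u\|,\sup_lW_\mu(u,l)/\omega_l\}$.

Assume (ii). Then $s>0$, because $\omega_l\to0$. Let $V_j=\{v:W_\mu(v,j)=0\}$. These spaces increase with $j$, and $v\in V_j$ means that all the functions $t\mapsto v(a+x^jt)$ belong to $V$. By Lemma \ref{stab}, applied on each coset, there are $v_j\in V_j$ with
\begin{equation}\label{appr}
\|u-v_j\|\le CW_\mu(u,j).
\end{equation}
By Lemma \ref{reg}, $V$ is a finite-dimensional subspace of $\mathcal L_s$. Using \eqref{eqv} and rescaling, we get
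$$
\Omega_m(v,l)\le Cq^{-s(l-j)}\|v\|,\qquad v\in V_j,\ l\ge j.
$$
The decomposition $u=v_0+\sum_{j<l}(v_{j+1}-v_j)+(u-v_l)$ now gives
$$
\Omega_m(u,l)\le C\max\Big\{q^{-sl}\|u\|,\ \max_{j\le l}q^{-s(l-j)}W_\mu(u,j)\Big\}\le C\omega_l\|u\|_{\mu,\omega}.
$$
Together with \eqref{triv} and \eqref{eqv} this yields
\begin{equation}\label{norms}
C^{-1}\|u\|_\omega\le\|u\|_{\mu,\omega}\le C\|u\|_\omega,
\end{equation}
which proves (i).

Assume (i). Both norms define Banach spaces continuously embedded in $C(O,\K)$, so \eqref{norms} holds by the closed graph theorem. If some $\widehat\mu_e$ were zero, the functions $f_l^{p^e}=h_{p^eq^l}$ would lie in $V$, since their expansions involve only the $\xi_{e,n}$ with this $e$. That contradicts \eqref{norms} as $l\to\infty$. So $\mu$ has finitely many extra zeros. Fix $k$ with $q^k>m$.

We first show that $\omega$ is $m$-admissible. The polynomial $f_j^m$ has supremum norm $1$ and degree less than $q^{j+k}$, so $\|f_j^m\|_\omega\le C/\omega_{j+k}$. By \eqref{ord}, for $l>j$,
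$$
f_j(x^ly)=\beta\,(y+\psi(y)),\qquad|\beta|=q^{-(l-j)},\quad\|\psi\|\le q^{-(l-j)}.
$$
Hence $|\Delta_\mu f_j^m(0,x^l)|=|\mu(y^m)|q^{-m(l-j)}$ for $l\ge j+l_0$, where $l_0$ depends only on $\mu$. By \eqref{norms},
$$
\omega_{j+k}\le Cq^{m(l-j)}\omega_l
$$
for $l\ge j+l_0$, and then, by monotonicity, for all $l\ge j$. Given $i\le l$, take $j=\max\{i-k,0\}$ and use $\omega_i\le(\omega_0/\omega_k)\omega_{j+k}$. This proves $m$-admissibility, and so (ii) if $s=m$.

If $s<m$, there is an extra zero $z$ with $|z|=q^{-s}$. Take $v$ from Lemma \ref{wit}. Let $u_j(t)=v(x^{-j}t)$ on $x^jO$ and $u_j=0$ elsewhere. Then $W_\mu(u_j,j)=0$, so $\|u_j\|_{\mu,\omega}\le C/\omega_j$. Since $\omega$ is $q^k$-admissible, Lemma \ref{whit}, \eqref{eqv} and \eqref{norms} give, for $l\ge j$,
$$
q^{-s(l-j)}\le C|\Delta^{(k)}u_j(0,x^l)|\le C\omega_l\|u_j\|_\omega\le C\omega_l/\omega_j.\qquad\Box
$$

For the existence of a continuous derivative the condition on the zeros becomes strict. Let $\mathfrak D_\mu u(a,t)=t^{-m}\Delta_\mu u(a,t)$, $t\ne0$.

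\begin{teo}\label{der}
Let $\mu$ be a measure of order $m$. If $u=\sum c_nh_n$ and $n^m|c_n|\to0$, then $\mathfrak D_\mu u$ extends to a continuous function on $O\times O$. The converse holds for all $u\in C(O,\K)$ if and only if
$$
\rho(\mu)<q^{-m}.
$$
In particular, for any continuous $u$, the function $\mathfrak D^ku$ extends continuously to $O\times O$ if and only if $n^{q^k}|c_n|\to0$.
\end{teo}

{\it Proof}. The function $\mathfrak D_\mu h_n$ is a polynomial in $a,t$. By \eqref{triv} and \eqref{eqv}, its supremum norm is at most $Cn^m$. If $n^m|c_n|\to0$, the series $\sum c_n\mathfrak D_\mu h_n$ converges uniformly, which proves the first assertion.

Let $\rho(\mu)<q^{-m}$, and choose $r\in(m,m+1]$ with $\rho(\mu)\le q^{-r}$. By Lemma \ref{reg} and by \eqref{eqv} with $m+1$ in place of $m$, all the spaces $V_H$ and $\mathcal S_{m+1,H}$ lie in $\mathcal L_r$.

Suppose that $\mathfrak D_\mu u$ has a continuous extension $G$. Given $\varepsilon>0$, choose $H$ such that $|G(a,t)-G(b,0)|\le\varepsilon$ whenever $t,a-b\in x^HO$. Define $w\in\mathcal S_{m+1,H}$ by
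$$
w(a)=G(b,0)\,a^m/\mu(y^m),\qquad a\in b+x^HO,\ b\in\Lambda_H.
$$
Then $W_\mu(u-w,l)\le\varepsilon q^{-ml}$ for $l\ge H$. By \eqref{appr} there is $v\in V_H$ such that $u^*=u-w-v$ satisfies $\|u^*\|\le C\varepsilon q^{-mH}$. It follows that $W_\mu(u^*,l)\le C\varepsilon q^{-ml}$ for all $l\ge0$. Since $s(\mu)=m$, we may use \eqref{norms} with $\omega_l=q^{-ml}$, and we get $\|u^*\|_\omega\le C\varepsilon$. As $w+v\in\mathcal L_r$ with $r>m$, this gives $\limsup n^m|c_n|\le C\varepsilon$. The constant is independent of $\varepsilon$, so $n^m|c_n|\to0$.

Finally, let $\rho(\mu)\ge q^{-m}$. Then there is an extra zero with $|z|\ge q^{-m}$. Take $k$ and $v$ as in Lemma \ref{wit}. We have $\mathfrak D_\mu v=0$ and $\Omega_{q^k}(v,l)\ge|\beta|q^{-ml}$. If the coefficients of $v$ were $o(n^{-m})$, then \eqref{two}, applied with $q^k>m$ in place of $m$, would give $\Omega_{q^k}(v,l)=o(q^{-ml})$. So the converse fails for $v$. $\quad\Box$

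\medskip
All our conditions on the coefficients depend only on the numbers $\sup_{n\ge N}|c_n|=\dist(u,\mathcal P_N)$. The results therefore hold for any orthonormal polynomial basis whose $n$-th member has degree $n$. By \cite{Wa}, this includes the Carlitz basis of $\F[x]$ on the completion at any irreducible polynomial $\pi$. In that case $x$ and $q$ are replaced throughout by $\pi$ and $q^{\deg\pi}$.

\section{DIVIDED DIFFERENCES}

The divided difference with distinct nodes $b_0,\ldots,b_m\in O$ is a measure $\mu$ of order $m$. For this measure $\mathfrak D_\mu u(a,t)$ is the divided difference of $u$ at the nodes $a+b_it$.

The most familiar patterns of nodes do not characterize $C^m$. For $0,1,\ldots,m$, with $2\le m<p$, all the symbols vanish and $s(\mu)=0$. For $0,1,x,\ldots,x^{m-1}$, each symbol is a polynomial of degree $m-1$ whose value at $x^j$, $j\ge1$, is $\mu(y^j)$. Its roots are thus $x,\ldots,x^{m-1}$. If $m\ge4$, we find that $s(\mu)=1$ for $q\ne p$, $s(\mu)=2$ for an odd prime $q$, and $s(\mu)=3$ for $q=2$. Nevertheless, a suitable pattern exists for every $m$.

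\begin{cor}
Let $\F=\mathbf F_p(\zeta)$ and $\theta=\zeta+x$. Given $m\ge1$, let $d$ be the least integer with $p^d\ge m$. Put $b_0=\theta^d$, and let $b_1,\ldots,b_m$ be any distinct $\mathbf F_p$-linear combinations of $1,\theta,\ldots,\theta^{d-1}$. A continuous function $u$ is of class $C^m$ if and only if its divided difference at the nodes $a+b_0t,\ldots,a+b_mt$ extends to a continuous function of $(a,t)\in O\times O$.
\end{cor}

{\it Proof}. Since $\varphi_{e,z}$ is a ring homomorphism, $\widehat\mu_e(z)=\Phi(\zeta^{p^e}+z)$, where $\Phi$ is a polynomial of degree $d$ which does not depend on $e$. For $0\le i<d$ we have $p^i<m$, so $\Phi(\theta^{p^i})=\mu(y^{p^i})=0$. The roots of $\widehat\mu_e$ are therefore simple and equal to
$$
\zeta^{p^i}-\zeta^{p^e}+x^{p^i},\qquad0\le i<d.
$$
Such a root lies in $|z|<1$ only if $i\equiv e\pmod\gamma$, and then it is a root of $R_e$. Hence $\rho(\mu)=0$. By Theorem \ref{der}, the stated condition is equivalent to $n^m|c_n|\to0$, which by Yang's theorem \cite{Y2} means that $u\in C^m$. $\quad\Box$

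\end{document}
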